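\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Tr}{\mathcal S}
\newcommand{\W}{\mathcal W}
\newcommand{\board}[1]{\begin{tikzpicture}[scale=0.4]
\draw (0,-5) grid (6,0); \draw (0,-6) grid (4,-5);
\foreach \y [count=\x] in {#1} {\fill (\x-0.5,0.5-\y) circle (5pt);}
\end{tikzpicture}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the Wang--Yan theorem on the\\[3pt]
shape-Wilf-equivalence of partially ordered patterns}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
A partially ordered pattern (POP) prescribes only some of the order relations among the entries of an occurrence. Burstein, Han, Kitaev and Zhang conjectured that two POPs of length $k$, in which the smallest entry is required to come last and next to last, respectively, are shape-Wilf-equivalent. Wang and Yan proved this by analysing two algorithms that repeatedly rewrite occurrences. We give a short bijective proof by induction on the number of columns. It encodes the avoiding transversals of a Young diagram by one set of words, whose size is an explicit product.

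\medskip
\noindent{\bf Keywords}: partially ordered pattern, shape-Wilf-equivalence, transversal, bijection.

\medskip
\noindent{\bf AMS Subject Classifications}: 05A05, 05A19.

\section{Introduction}

A permutation {\em contains} a pattern $\sigma$ if one of its subsequences is in the same relative order as $\sigma$, and {\em avoids} $\sigma$ otherwise. We work with the extension of this notion to Young diagrams used by Backelin, West and Xin \cite{BWX}.

Diagrams are drawn with their longest row on top. Rows are numbered downwards and columns from the left. A {\em transversal} of a diagram $\lambda$ places one $1$ in each row and each column, and $\Tr_\lambda$ is the set of all transversals. An {\em occurrence} of a pattern $\sigma$ of length $k$ in a transversal is a set of $k$ of its $1$'s such that
\begin{itemize}
\item their row numbers, read from left to right, are in the same relative order as $\sigma$;
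\item each of their rows reaches the rightmost of their columns.
\end{itemize}
For a set $A$ of patterns, $\Tr_\lambda(A)$ consists of the transversals with no occurrence of a member of $A$. Two sets $A$ and $B$ are {\em shape-Wilf-equivalent}, written $A\sim_s B$, when $|\Tr_\lambda(A)|=|\Tr_\lambda(B)|$ for every $\lambda$. This relation is useful because it is preserved when the same pattern is appended to both sides by a direct sum \cite{BWX,BHKZ}.

A {\em partially ordered pattern} (POP) of length $k$ is a partial order $p$ on $\{1,\dots,k\}$; see \cite{Kitaev}. It stands for the set of patterns $\sigma_1\cdots\sigma_k$ with $\sigma_i<\sigma_j$ whenever $i<_p j$. We are concerned with three POPs of length $k\ge2$:
\begin{align*}
P_k&=\{\sigma:\sigma_{k-1}=1\} &&\text{(the next-to-last $1$ of an occurrence is the highest)},\\
Q_k&=\{\sigma:\sigma_{k}=k\} &&\text{(the last $1$ of an occurrence is the lowest)},\\
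R_k&=\{\sigma:\sigma_{k}=1\} &&\text{(the last $1$ of an occurrence is the highest)}.
\end{align*}
Burstein, Han, Kitaev and Zhang \cite[Theorem 4]{BHKZ} showed that $Q_k\sim_s R_k$, and conjectured that $P_k\sim_s R_k$ \cite[Conjecture 10]{BHKZ}. The case $k=2$ is the known equivalence $12\sim_s21$. The case $k=3$ appears in work of Bloom and Elizalde \cite{BE}, with a corrected proof in \cite{BHKZ}. Wang and Yan settled the conjecture.

\begin{theorem}[\cite{WY}]\label{thm:WY}
For every $k\ge2$, we have $P_k\sim_s Q_k\sim_s R_k$.
\end{theorem}

The proof in \cite{WY}, the only one we know for general $k$, repeatedly replaces a selected occurrence of $Q_k$ by one of $P_k$, and conversely. Twelve lemmas show that the two procedures terminate and undo each other. The purpose of this note is to give a direct proof, which also supplies explicit bijections.

A diagram without transversals needs no discussion. So let $\lambda$ have a transversal, and hence $n$ rows and $n$ columns for some $n\geq1$. Let $a_j$ be the number of rows that do not reach column $j$, and put
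\[
\W_\lambda=\{w_1\cdots w_n:\ 0\le w_j\le k-2\ \text{ and }\ w_j<j-a_j\ \text{ for all } j\},
\]
where the letters $w_j$ are integers. We show that each of $\Tr_\lambda(P_k)$, $\Tr_\lambda(Q_k)$ and $\Tr_\lambda(R_k)$ is in bijection with $\W_\lambda$.

For $Q_k$ and $R_k$ this is the argument of \cite[Theorem 4]{BHKZ}, which deletes the last column; we repeat it as Lemma \ref{lem:QR}. Words that record successive choices are also used for other POPs in \cite{Biswas,BSS}. In those arguments the number of choices at a step does not depend on the earlier choices, and this fails for $P_k$. We show instead that a single statistic governs the choices (Lemma \ref{lem:P}), and that the words can be grown by the same rule (Lemma \ref{lem:W}). Matching two families through a common growth rule is the generating tree method of West \cite{West}. No earlier result is needed below.

\section{Proofs}

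Fix $k\ge2$ and write $t=k-2$. We have $0=a_1\le\dots\le a_n$. Also $a_j<j$, since the rows counted by $a_j$ have their $1$'s in the first $j-1$ columns.

For $T\in\Tr_\lambda$, call the $1$ in column $n$ the {\em last} $1$, and let $d(T)$ be the number of rows below it. For $n\ge2$, let $T^-$ be the result of deleting the row and the column of the last $1$. The deleted row has length $n$, so the shape $\lambda^-$ of $T^-$ does not depend on $T$, and its parameters are $a_1,\dots,a_{n-1}$. The last $1$ can be reinserted in a new row of length $n$ anywhere above the $a_n$ shorter rows. Hence
\begin{equation}\label{eq:del}
T\mapsto (T^-,d(T))\quad\text{is a bijection}\quad \Tr_\lambda\to\Tr_{\lambda^-}\times\{a_n,\dots,n-1\}.
\end{equation}
The occurrences in $T$ that do not use the last $1$ are exactly the occurrences in $T^-$.

We shall define maps $\alpha$, $\beta$ and $\gamma$ from $\Tr_\lambda(Q_k)$, $\Tr_\lambda(R_k)$ and $\Tr_\lambda(P_k)$, respectively, to $\W_\lambda$. For $n=1$, each sends the only transversal to the only word, $0$.

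\subsection{The maps $\alpha$ and $\beta$}

For $n\ge2$, obtain $\alpha(T)$ from $\alpha(T^-)$ by appending the number of squares of column $n$ above the last $1$. Obtain $\beta(T)$ from $\beta(T^-)$ by appending the number of squares of column $n$ below the last $1$.

\begin{lemma}[\cite{BHKZ}]\label{lem:QR}
The maps $\alpha$ and $\beta$ are bijections onto $\W_\lambda$.
\end{lemma}

\begin{proof}
The last $1$ belongs to an occurrence of $Q_k$ (resp.\ $R_k$) exactly when at least $t+1$ squares of its column lie above (resp.\ below) it. So $T$ avoids the POP if and only if $T^-$ does and the appended letter is at most $t$. Column $n$ has $n-a_n$ squares, and these correspond one-to-one to the letters $0,\dots,n-a_n-1$. The claim follows from \eqref{eq:del} by induction on $n$.
\end{proof}

\subsection{The map $\gamma$}

Put $b=a_n+t$. For a word $u$ of length $n-1$ and an integer $v$ with $a_n\le v<n$, define
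\[
u*v=\begin{cases}
u_1\cdots u_{n-1}\,(v-a_n) & \text{if } v<b,\\
u_1\cdots u_v\;t\;u_{v+1}\cdots u_{n-1} & \text{if } v\ge b.
\end{cases}
\]
That is, we either append the letter $v-a_n$ or insert the letter $t$ after the first $v$ letters. For $n\ge2$ and $T\in\Tr_\lambda(P_k)$, set
\[
\gamma(T)=\gamma(T^-)*d(T).
\]

For example, take $k=4$ and $\lambda=(6,6,6,6,6,4)$, so that $(a_1,\dots,a_6)=(0,0,0,0,1,1)$. As the first transversal in Figure \ref{fig} is built column by column, $d$ takes the values $0,1,0,2,2,3$. The successive words are
\[
0,\quad 01,\quad 010,\quad 01\underline{2}0,\quad 01201,\quad 012\underline{2}01,
\]
where an underlined letter has just been inserted by the second rule.

\begin{figure}[ht]
\centering
\board{5,1,6,2,4,3}\qquad\qquad\board{3,4,6,5,1,2}\qquad\qquad\board{6,3,1,2,5,4}
\caption{The transversals avoiding $P_4$, $Q_4$ and $R_4$, from left to right, that $\gamma$, $\alpha$ and $\beta$ send to $012201$.}\label{fig}
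\end{figure}

We first determine how $P_k$-avoiding transversals grow.

\begin{lemma}\label{lem:P}
Let $n\ge2$ and $T\in\Tr_\lambda$. Then $T$ avoids $P_k$ if and only if $T^-$ avoids $P_k$ and
\[
d(T^-)<\max\{d(T),b\}.
\]
\end{lemma}

\begin{proof}
We may assume that $T^-$ avoids $P_k$. Let $x$ and $y$ be the $1$'s in columns $n-1$ and $n$. Any occurrence of $P_k$ in $T$ ends with $y$; let $z$ be its next-to-last, and thus highest, $1$. If $x$ were lower than $z$, replacing $y$ by $x$ would give an occurrence in $T^-$. So $x$ is $z$ or is higher than $z$, and replacing $z$ by $x$ gives an occurrence ending with $x,y$. Consequently $T$ contains $P_k$ if and only if
\begin{itemize}
\item[(i)] $x$ is higher than $y$, and
\item[(ii)] at least $t$ rows below $x$, other than the row of $y$, reach column $n$.
\end{itemize}
There are $d(T^-)$ rows below $x$ other than the row of $y$, so (i) says that $d(T^-)\ge d(T)$. When (i) holds, these rows include all $a_n$ rows that do not reach column $n$, so (ii) says that $d(T^-)\ge a_n+t=b$.
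\end{proof}

Next we find the same rule in the words. For $w\in\W_\lambda$, let $p(w)$ be the position of the rightmost letter $t$, with $p(w)=0$ if there is none, and define
\[
\delta(w)=\begin{cases}
a_n+w_n & \text{if } p(w)\le b,\\
p(w)-1 & \text{if } p(w)>b.
\end{cases}
\]
In the first case $w_n<t$, because $w_n=t$ would give $p(w)=n>a_n+w_n=b$. Thus $\delta(w)<b$ in the first case and $\delta(w)\ge b$ in the second, and always $a_n\le\delta(w)<n$. It follows that
\begin{equation}\label{eq:p}
\delta(w)<m\iff p(w)\le m\qquad\text{for every integer } m\ge a_n+t.
\end{equation}

\begin{lemma}\label{lem:W}
Let $n\ge2$, $a_n\le v<n$ and $m=\max\{v,b\}$. Then $u\mapsto u*v$ is a bijection
\[
\{u\in\W_{\lambda^-}:\delta(u)<m\}\to\{w\in\W_\lambda:\delta(w)=v\}.
\]
\end{lemma}

\begin{proof}
The map is injective, so we need only identify its image. Since $m\ge a_{n-1}+t$, applying \eqref{eq:p} to $\lambda^-$ shows that the domain is $\{u\in\W_{\lambda^-}:p(u)\le m\}$.

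\smallskip
\noindent{\bf Case 1.} $v<b$. Here $\delta(w)=v$ means that $w_n=v-a_n$ and $p(w)\le b$. The letter $v-a_n$ is smaller than $t$ and is allowed in position $n$. So these words are exactly the $u*v$ with $u\in\W_{\lambda^-}$ and $p(u)\le b$.

\smallskip
\noindent{\bf Case 2.} $v\ge b$. Here $\delta(w)=v$ means that $p(w)=v+1$, that is, $w=u*v$ for a word $u$ with $p(u)\le v$. Every position $j>v$ has $j-a_j>b-a_n=t$, and so allows all the letters $0,\dots,t$. Hence $u*v\in\W_\lambda$ if and only if $u\in\W_{\lambda^-}$.
\end{proof}

\subsection{The correctness of the bijection}

\begin{theorem}\label{thm:main}
For every $k\ge2$, the map $\gamma$ is a bijection from $\Tr_\lambda(P_k)$ onto $\W_\lambda$, and $\delta(\gamma(T))=d(T)$ for all $T\in\Tr_\lambda(P_k)$.
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=1$ both sets have one element and both statistics are $0$. For $n\ge2$, fix $v$ with $a_n\le v<n$ and put $m=\max\{v,b\}$. On the transversals with $d(T)=v$, the map $\gamma$ is the composite
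\begin{align*}
\{T\in\Tr_\lambda(P_k):d(T)=v\}
&\xrightarrow{\ T\mapsto T^-\ }\{U\in\Tr_{\lambda^-}(P_k):d(U)<m\}\\
&\xrightarrow{\ U\mapsto\gamma(U)\ }\{u\in\W_{\lambda^-}:\delta(u)<m\}\\
&\xrightarrow{\ u\mapsto u*v\ }\{w\in\W_\lambda:\delta(w)=v\}.
\end{align*}
The first arrow is a bijection by \eqref{eq:del} and Lemma \ref{lem:P}, the second by induction, and the third by Lemma \ref{lem:W}. Both $d$ and $\delta$ take their values in $\{a_n,\dots,n-1\}$, so the union over $v$ gives the theorem.
\end{proof}

By Lemma \ref{lem:QR} and Theorem \ref{thm:main}, the maps $\alpha^{-1}\circ\gamma$ and $\beta^{-1}\circ\gamma$ are bijections from $\Tr_\lambda(P_k)$ onto $\Tr_\lambda(Q_k)$ and $\Tr_\lambda(R_k)$, respectively. This proves Theorem \ref{thm:WY}, and counting the words gives
\[
|\Tr_\lambda(P_k)|=|\Tr_\lambda(Q_k)|=|\Tr_\lambda(R_k)|=\prod_{j=1}^n\min\{j-a_j,\,k-1\}.
\]

\end{document}
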